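\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\C{\mathcal}
\let\eps\varepsilon
\let\emptyset\varnothing
\def\NR{[n]^{(r)}}
\def\VV{\mathbf{V}}
\def\NN{\mathbf{N}}
\def\MM{\mathbf{M}}
\def\LL{\mathbf{L}}
\def\sd{\mathbin{\triangle}}

\begin{document}

\title[A short proof of transference for Erd\H{o}s--Ko--Rado]{A short proof of transference for the Erd\H{o}s--Ko--Rado theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kneser graph $K(n,r)$ joins two $r$-element subsets of $\{1,\dots,n\}$ when they are disjoint. Balogh, Bollob\'as and Narayanan proved that if $r/n$ is bounded away from $1/2$, then even a very sparse random spanning subgraph of $K(n,r)$ is likely to have independence number $\binom{n-1}{r-1}$. We give a short, self-contained proof of their theorem which uses no stability result and treats all values of $r$ at once. The main observation is that a large family with few disjoint pairs is close to a family defined by one linear inequality with small integer coefficients, and that there are few enough such inequalities for a union bound.
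\end{abstract}

\maketitle

\section{Introduction}
Many theorems of extremal combinatorics survive when the ambient structure is replaced by a sparse random part of it; see Conlon and Gowers~\cite{CG} and Schacht~\cite{Schacht} for general results of this kind. This note concerns one such theorem about set systems.

Let $\NR$ be the family of $r$-element subsets of $[n]=\{1,\dots,n\}$. The \emph{Kneser graph} $K(n,r)$ has vertex set $\NR$, and its edges are the pairs of disjoint sets. Its independent sets are called \emph{intersecting families}; an example is a \emph{star}, which consists of all the $r$-sets through a given point. Erd\H{o}s, Ko and Rado~\cite{EKR} showed that when $n>2r$, no intersecting family is larger than a star. In other words, the independence number $\alpha(K(n,r))$ is $\binom{n-1}{r-1}$.

Form $K_p(n,r)$ by keeping the edges of $K(n,r)$ independently, each with probability $p$. Bollob\'as, Narayanan and Raigorodskii~\cite{BNR} asked how small $p$ can be before the independence number goes up, and found the answer when $r=o(n^{1/3})$. For larger $r$, Balogh, Bollob\'as and Narayanan~\cite{BBN} proved the following.

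\begin{theorem}\label{t:main}
For each $\eps>0$, there are constants $0<c<c'$, depending only on $\eps$, such that whenever $2\le r=r(n)\le(1/2-\eps)n$, we have
\[
\P\left(\alpha(K_p(n,r))=\binom{n-1}{r-1}\right)\to
\begin{cases}
1&\text{if } p\ge\binom{n-1}{r-1}^{-c},\\[2pt]
0&\text{if } p\le\binom{n-1}{r-1}^{-c'}
\end{cases}
\]
as $n\to\infty$. In particular, the limit is $1$ when $p=1/2$.
\end{theorem}

The condition $r\ge2$ is left implicit in~\cite{BBN}. It is needed because both ranges of $p$ contain $p=1$ when $r=1$. Our purpose is to prove Theorem~\ref{t:main} from scratch, with $c=\eps$ and $c'=2$.

The earlier proofs rest on stability theorems, which say that certain families must resemble stars. The proof in~\cite{BBN} combines the stability theorems of Hilton and Milner~\cite{HM} and Friedgut~\cite{Friedgut} with the Kruskal--Katona theorem and the set-pairs inequality, and appeals to~\cite{BNR} for small $r$. The shortest previous route that we know of is due to Das and Tran~\cite{DT}, who also obtained much sharper bounds on $p$. They use eigenvalues to show that the indicator function of a large family with few disjoint pairs is nearly linear. They then apply Filmus's version~\cite{Filmus} of the Friedgut--Kalai--Naor theorem, followed by a case analysis, to conclude that the family is nearly a star. This removal lemma is in turn used by Devlin and Kahn~\cite{DK}, who found the order of the threshold for all $n>2r$, by Balogh, Krueger and Luo~\cite{BKL}, who found the sharp threshold, and by Yang~\cite{Yang}, who proved hitting time results. There is also a recent elementary argument of Pokhachevskiy and Raigorodskii~\cite{PR}, but it requires $r=O(n^{1/3})$.

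We start with the same eigenvalue calculation as Das and Tran, but we never determine what the nearly linear families look like. A union bound only needs each of them to be close to a member of some short list, and rounding the coefficients of the linear function produces such a list at once. Approximating sets by discretising a low-dimensional eigenspace is known in the theory of algorithms as \emph{subspace enumeration}; see Kolla~\cite{Kolla}, Arora, Barak and Steurer~\cite{ABS}, and especially Carlson, Davies, Kolla and Potukuchi~\cite[Lemma~5]{CDKP}, who approximate small cuts in this way in order to count independent sets. Our contribution is the observation that a crude form of this device can replace all the structural results behind Theorem~\ref{t:main}.

We recall the eigenvalues of the Kneser graph in Section~\ref{s:prelim}, bound the number of disjoint pairs in a family in Section~\ref{s:disj}, and deduce Theorem~\ref{t:main} in Section~\ref{s:proof}. Two by-products of the argument are recorded in Section~\ref{s:ref}, and its limitations are discussed in Section~\ref{s:conc}.

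\section{Preliminaries}\label{s:prelim}
Throughout, $2\le r<n/2$, a \emph{family} is a subset of $\NR$, and logarithms are natural. Extending the notation of~\cite{BBN}, we put
\[
\VV=\binom nr,\quad \NN=\binom{n-1}{r-1},\quad \MM=\binom{n-r-1}{r-1}\quad\text{and}\quad \LL=\binom{n-r-2}{r-1}.
\]
Thus a star has $\NN$ members, a set outside a star is disjoint from exactly $\MM$ of them, and $1\le\LL<\MM$.

We give the real functions on $\NR$ the inner product $\langle f,g\rangle=\sum_Af(A)g(A)$, and we write $K$ for the adjacency operator of $K(n,r)$. For $S\subset[n]$, let $u_S(A)$ be $1$ if $S\subset A$ and $0$ otherwise. Let $U_j$ be the span of the $u_S$ with $|S|\le j$, and set $U_{-1}=\{0\}$. Then $U_0$ consists of the constant functions and, since $u_\emptyset=\frac1r\sum_iu_{\{i\}}$, the space $U_1$ consists of the \emph{linear} functions $A\mapsto\sum_{i\in A}a_i$. The space $U_r$ contains every function, and it is the orthogonal sum of the spaces $W_j=U_j\cap U_{j-1}^\perp$ with $0\le j\le r$.

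The one classical fact that we need is the spectrum of the Kneser graph (see Lov\'asz~\cite{Lovasz}). We include the standard proof.

\begin{theorem}\label{t:spec}
For $0\le j\le r$, the operator $K$ acts on $W_j$ as multiplication by $\lambda_j=(-1)^j\binom{n-r-j}{r-j}$.
\end{theorem}
\begin{proof}
Let $|S|=j$. The value $(Ku_S)(A)$ counts the $r$-sets that contain $S$ and avoid $A$, so it is $\binom{n-r-j}{r-j}$ if $S\cap A=\emptyset$ and $0$ otherwise. By inclusion--exclusion,
\[
Ku_S=\binom{n-r-j}{r-j}\sum_{T\subset S}(-1)^{|T|}u_T.
\]
Hence $K$ preserves every $U_j$, and $K-\lambda_jI$ maps $U_j$ into $U_{j-1}$. Being symmetric, $K$ also preserves $W_j$. So $K-\lambda_jI$ maps $W_j$ into $W_j\cap U_{j-1}=\{0\}$.
\end{proof}

\section{The number of disjoint pairs}\label{s:disj}
Let $e(\C A)$ be the number of edges of $K(n,r)$ inside a family $\C A$. By a \emph{template}, we mean a family of the form
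\[
\C T_w=\Big\{A\in\NR:\sum_{i\in A}w_i\ge2r\Big\},\quad\text{where } w\in\Z^n\text{ and }\sum_{i=1}^n|w_i|\le32r^2.
\]
Each such $w$ is a sum of $32r^2$ vectors, each of which is zero, a standard basis vector, or the negative of one. So there are at most $(2n+1)^{32r^2}$ templates.

\begin{lemma}\label{l:main}
For every family $\C A$ of size $\NN+1$, there is a template $\C T$ such that
\[
e(\C A)\ge\frac{\LL}{32}\big(16+|\C A\sd\C T|\big).
\]
\end{lemma}

The lemma is the combination of two propositions. In both, $f$ is the indicator function of $\C A$, and $g$ is the orthogonal projection of $f$ onto $U_1$. The first is the calculation behind Hoffman's ratio bound (see~\cite{Haemers}) with the error term retained, essentially as in Das and Tran~\cite{DT}.

\begin{proposition}\label{p:hoffman}
If $|\C A|=\NN+k$ with $k\ge0$, then $2e(\C A)\ge k\MM+\LL\|f-g\|^2$.
\end{proposition}
\begin{proof}
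Let $f_j$ be the projection of $f$ onto $W_j$, so that $\|f_0\|^2=|\C A|^2/\VV$ and $f-g=\sum_{j\ge2}f_j$. We have $\lambda_0+\MM=n\MM/r=\VV\MM/\NN$ and $\lambda_1+\MM=0$. Since $|\lambda_j|=\binom{n-r-j}{n-2r}$ decreases with $j$, Pascal's identity gives $\lambda_j+\MM\ge\MM-|\lambda_2|=\LL$ for all $j\ge2$. Therefore, by Theorem~\ref{t:spec},
\[
2e(\C A)+\MM|\C A|=\langle f,Kf\rangle+\MM\|f\|^2=\sum_{j=0}^r(\lambda_j+\MM)\|f_j\|^2\ge\frac{\MM|\C A|^2}{\NN}+\LL\|f-g\|^2.
\]
The result follows because $|\C A|^2/\NN-|\C A|=k|\C A|/\NN\ge k$.
\end{proof}

The second proposition takes the place of a stability theorem.

\begin{proposition}\label{p:round}
If $|\C A|\le\NN+1$, then $|\C A\sd\C T|\le16\|f-g\|^2$ for some template $\C T$.
\end{proposition}
\begin{proof}
Write $g(A)=\sum_{i\in A}a_i$. Each point lies in $\NN=\binom{n-2}{r-1}+\binom{n-2}{r-2}$ members of $\NR$ and each pair of points lies in $\binom{n-2}{r-2}$, so
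\[
\binom{n-2}{r-1}\sum_ia_i^2+\binom{n-2}{r-2}\Big(\sum_ia_i\Big)^2=\|g\|^2\le\|f\|^2\le\NN+1.
\]
The integer $2\binom{n-2}{r-1}=2\NN(n-r)/(n-1)$ exceeds $\NN$, and hence $\sum_ia_i^2\le2$.

Round $4ra_i$ towards zero to obtain an integer $w_i$. Then
\[
\sum_i|w_i|\le\sum_iw_i^2\le16r^2\sum_ia_i^2\le32r^2,
\]
so $\C T=\C T_w$ is a template. For every $A\in\NR$, the sum $\sum_{i\in A}w_i$ differs from $4rg(A)$ by less than $r$. Thus $g(A)>1/4$ if $A\in\C T$, and $g(A)<3/4$ if $A\notin\C T$. It follows that each $A\in\C A\sd\C T$ contributes at least $1/16$ to $\|f-g\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main}]
Take $\C T$ from Proposition~\ref{p:round}. Since $\MM\ge\LL$, Proposition~\ref{p:hoffman} with $k=1$ gives $2e(\C A)\ge\LL+\LL|\C A\sd\C T|/16$.
\end{proof}

\section{Proof of the main result}\label{s:proof}
All that remains is a union bound.

\begin{proof}[Proof of Theorem~\ref{t:main}]
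We may assume that $\eps<1/2$, and we take $c=\eps$ and $c'=2$. Note that $\NN\ge n-1\to\infty$, and that $\alpha(K_p(n,r))\ge\NN$ always, since stars are independent.

A star together with one further set spans exactly $\MM$ edges of $K(n,r)$. If $p\le\NN^{-2}$, then the probability that any of these edges is kept is at most $p\MM\le1/\NN$, so $\P(\alpha(K_p(n,r))=\NN)\to0$.

Now suppose that $p\ge\NN^{-\eps}$. We first check that, for all large $n$,
\begin{equation}\label{e:p}
p\LL\ge96r^2\log n.
\end{equation}
Put $\theta=(n-2r)/(n-r)$, so that $2\eps\le\theta\le1$. By Bernoulli's inequality,
\[
\MM=\prod_{i=1}^{r-1}\Big(1+\theta\,\frac{n-r}{i}\Big)\ge\prod_{i=1}^{r-1}\Big(1+\frac{n-r}{i}\Big)^{\theta}=\NN^\theta.
\]
As $\LL=\MM(n-2r)/(n-r-1)\ge\theta\MM$, we get $p\LL\ge2\eps\NN^{\eps}$. On the other hand, the bounds $\NN\ge2^{r-1}$ and $\NN\ge n-1$ show that $r^2\log n=O((\log\NN)^3)$. This proves~\eqref{e:p}.

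Let $q=\exp(-p\LL/32)$. By~\eqref{e:p}, we have $q\le n^{-3r^2}\le1/\VV$. Given a family $\C A$ of size $\NN+1$, let $\C T$ be the template from Lemma~\ref{l:main} and let $\C D=\C A\sd\C T$. The pair $(\C T,\C D)$ determines $\C A$, and $\C A$ is independent in $K_p(n,r)$ with probability $(1-p)^{e(\C A)}\le q^{16+|\C D|}$. Summing over all templates $\C T$ and all families $\C D$, we obtain
\begin{align*}
\P\big(\alpha(K_p(n,r))>\NN\big)&\le\sum_{\C T}\sum_{\C D}q^{16+|\C D|}\le(2n+1)^{32r^2}q^{16}(1+q)^{\VV}\\
&\le3\left(\frac{(2n+1)^2}{n^3}\right)^{16r^2}\to0,
\end{align*}
as required. The case $p=1/2$ is included, since $\NN^{-\eps}\to0$.
\end{proof}

\section{Refinements}\label{s:ref}
The argument gives a little more than Theorem~\ref{t:main}. Both statements below are known in sharper forms~\cite{DT,DK,BKL}.

\subsection{Uniformities close to $n/2$}
The hypothesis $r\le(1/2-\eps)n$ was used only to verify~\eqref{e:p}. So for any $2\le r<n/2$, condition~\eqref{e:p} implies that $\alpha(K_p(n,r))=\NN$ with probability tending to $1$. In particular, every fixed $p>0$ suffices as soon as $n\ge2r+4$. Indeed, we have already checked~\eqref{e:p} for $r\le n/4$, and for $r>n/4$ it follows from $\LL\ge\binom{r+2}{3}\ge r^2n/24$.

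\subsection{The largest independent sets}
The proof in~\cite{BBN} also shows that the stars are, with high probability, the only independent sets of size $\NN$. We can recover this with the help of the Hilton--Milner theorem~\cite{HM}, which states that for $n>2r$, an intersecting family with at least $\NN-\MM+2$ members is contained in a star.

Let $\C A$ be a family of size $\NN$ which is not a star. As in~\cite{BBN}, that theorem forces $\C A$ to span many edges; we claim that $e(\C A)\ge\MM-1\ge\LL$. If instead $e(\C A)\le\MM-2$, then deleting one set from each disjoint pair leaves an intersecting family of size at least $\NN-\MM+2$, which lies in some star $\C S$. The number $t=|\C A\setminus\C S|=|\C S\setminus\C A|$ then satisfies $1\le t\le\MM-2$, and so $e(\C A)\ge t(\MM-t)\ge\MM-1$, a contradiction.

Propositions~\ref{p:hoffman} and~\ref{p:round} also give a template $\C T$ with $e(\C A)\ge\LL|\C A\sd\C T|/32$. Averaging the two bounds, we find that
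\[
e(\C A)\ge\frac{\LL}{64}\big(32+|\C A\sd\C T|\big).
\]
If $p\LL\ge192r^2\log n$, then the union bound of Section~\ref{s:proof}, with $q=\exp(-p\LL/64)$, shows that with probability tending to $1$ no such $\C A$ is independent. This condition holds for large $n$ when $r\le(1/2-\eps)n$ and $p\ge\NN^{-\eps}$.

\section{Conclusion}\label{s:conc}
Our argument does not locate the threshold as precisely as the structural methods do. For $n\ge2r+2$, the sharp threshold is $\log\big(n\binom{n-1}{r}\big)/\MM$ by~\cite{BKL}, and when $r/n$ is bounded away from $1/2$, condition~\eqref{e:p} exceeds this by a factor of $O(r\log n)$. The loss comes from the number of templates, and it would be interesting to know whether an equally simple count gives the correct order of magnitude.

On the other hand, we have used very little about the Kneser graph: it attains Hoffman's bound, its least eigenvalue is well separated from the others, and the corresponding eigenspace is easy to discretise. The method may therefore be useful for other graphs with these properties, particularly where no analogue of the Friedgut--Kalai--Naor theorem is available.

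\end{document}
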